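\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rk}{rk}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\hfh}{\widehat{HF}}
\newcommand{\s}{\mathfrak s}
\newcommand{\pt}{\mathrm{pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Detecting 3-Manifold Mutations by Surgery on Multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clarkson proved that Heegaard Floer homology detects every nontrivial mapping
class $\varphi$ of a closed surface of genus at least two: some mutation by
$\varphi$ changes the rank of the non-torsion summands of $\hfh$. We give a
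short proof of this theorem. We replace a neighborhood of two or three curves
on the surface by the product of a planar surface and a circle, and we compare
the result with the manifold built in the same way from the images of these
curves. The Thurston semi-norm vanishes on the first manifold and not on the
second. The proof needs no pseudo-Anosov maps, no curve complex and no
computation of knot invariants.
\end{abstract}

\section{Introduction}

The Heegaard Floer homology of Ozsv\'ath and Szab\'o associates a group
$\hfh(M,\s)$ to a closed, oriented three-manifold $M$ and a $\spinc$-structure
$\s$ on it \cite{OS1}. One way to measure the strength of this invariant is to
cut $M$ along a surface, reglue by a diffeomorphism, and ask whether the groups
change. Clarkson showed that every nontrivial gluing map is detected in this
way \cite{Cl}. The purpose of this paper is to give a simpler proof.

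We use the terminology of \cite{Cl}. Fix $g\ge 2$, and write $S_g$ for the
closed, connected, orientable surface of genus $g$. A \emph{manifold-surface
pair} $(M,f)$ consists of a closed, connected, orientable three-manifold $M$
and an embedding $f\colon S_g\to M$ with separating image. If $\varphi$ is a
self-diffeomorphism of $S_g$, the \emph{mutant} $M_f^\varphi$ is formed by
gluing the two sides of $f(S_g)$ to each other by $f\varphi f^{-1}$. Put
\[
r(M)=\rk\bigoplus_{c_1(\s)\neq 0}\hfh(M,\s).
\]
This number is independent of the orientation of $M$ \cite[\S 2]{OS2}.

\begin{thm}[Clarkson]\label{thm_main}
If a diffeomorphism $\varphi\colon S_g\to S_g$ is not isotopic to the
identity, then $r(M)\neq r(M_f^\varphi)$ for some manifold-surface pair
$(M,f)$.
\end{thm}

We allow $\varphi$ to reverse orientation. Clarkson also proves a companion
result about the total rank of $\hfh$, which we do not treat here.

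Our proof studies the action of $\varphi$ on curves. In Section
\ref{sec_reform}, we build a manifold $Y[L]$ from an oriented multicurve $L$ on
a surface in a three-manifold $Y$, and we observe that $Y[L]$ and
$Y[\varphi(L)]$ differ by two mutations. It then suffices to find $Y$ and $L$
with $r(Y[L])=0$ and $r(Y[\varphi(L)])>0$. In Section \ref{sec_genus-2}, we do
this for the genus-2 hyperelliptic involution, using two circle fibers in a
graph manifold. In Section \ref{sec_noncentral}, we do it for all other maps,
using three parallel copies of a separating curve that $\varphi$ moves. Section
\ref{sec_proof} combines the two cases.

The proof in \cite{Cl} uses theorems of Ivanov \cite{Iv} and Long \cite{Lo} to
reduce to the hyperelliptic involution and to pseudo-Anosov elements of the
Torelli group. The involution is handled by the knot Floer homology of two
14-crossing knots, computed by Moore and Starkston \cite{MS}. The
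pseudo-Anosov elements are handled by Hempel distance \cite{He}, together with
results on limit sets of handlebodies and on the boundary of the curve complex.
We use none of these results. From \cite{Cl} we keep the notion of an invisible
map, the separate treatment of the involution, and the idea of passing through
the Thurston semi-norm. Apart from the detection of this semi-norm by $\hfh$,
our tools are the loop theorem, the Mayer--Vietoris sequence and textbook facts
about Dehn twists.

Some other ingredients also have precedents. Freedman, Walker and Wang detect a
mapping class in quantum representations by making a curve bound a disk while
its image stays essential \cite{FWW}; Section \ref{sec_noncentral} follows the
same plan. The construction of $Y[L]$ is a form of splicing, and the argument
for Lemma \ref{lem_test}(b) is a standard one from the study of the Thurston
semi-norm of graph manifolds \cite{EN}. Making a surface incompressible by
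gluing in knot exteriors, as in Lemma \ref{lem_embed}, is a well-known device.

\section{Theorem reformulation}\label{sec_reform}

In this section, we turn Theorem \ref{thm_main} into a question about
multicurves, and we give criteria for $r$ to be zero or positive. Homology is
taken with integer coefficients.

\begin{defn}
A diffeomorphism $\varphi$ of $S_g$ is \emph{invisible} if
$r(M)=r(M_f^\varphi)$ for every manifold-surface pair $(M,f)$.
\end{defn}

This property depends only on the isotopy class of $\varphi$. We must show that
an invisible map is isotopic to the identity.

\subsection{Surgery on multicurves}

Let $P_n$ be an oriented sphere with $n$ holes, with boundary circles
$\partial_1,\dots,\partial_n$.

\begin{defn}
Let $L=L_1\cup\dots\cup L_n$ be an oriented, framed link in a connected,
oriented three-manifold $Y$. Let $X$ be its exterior, and let $\mu_i$ and
$\lambda_i$ be the oriented meridian and framing longitude of $L_i$. Define
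\[
Y[L]=X\cup (P_n\times S^1),
\]
where the torus $\partial_i\times S^1$ is attached so that
$\partial_i\times\pt$ goes to $\lambda_i$ and $\pt\times S^1$ goes to $\mu_i$.
We call $P_n\times S^1$ the \emph{block}, its boundary components the
\emph{gluing tori}, and $\pt\times S^1$ its \emph{fiber}.
\end{defn}

All $n$ attaching maps treat orientations alike, so $Y[L]$ is orientable.
Reversing the orientation of $Y$ reverses every $\mu_i$, which can be undone by
a reflection of $S^1$. Thus, $Y[L]$ does not depend on the orientation of $Y$.
It may, however, change when one component of $L$ is reversed.

Suppose that $Y$ is closed, and let $A\le H_1(Y[L])$ consist of the classes
that have intersection number zero with every gluing torus. The
Mayer--Vietoris sequence gives
\begin{equation}\label{eq_A}
A\cong H_1(X)\big/\langle\, \lambda_1+\dots+\lambda_n,\ \ \mu_i-\mu_j \,\rangle ,
\end{equation}
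and the fiber represents the common class of the $\mu_i$. When the operation is
performed on several disjoint links, the same formula holds with $X$ the
exterior of their union and with one such set of relations for each link.

By a \emph{multicurve} on an embedded surface, we mean a union of disjoint,
oriented simple closed curves, framed by the surface.

\begin{prop}\label{prop_transport}
Let $S_g\subset Y$ be a separating surface in a closed, connected, oriented
three-manifold, and let $L$ be a multicurve on $S_g$. If $\varphi$ is
invisible, then $r(Y[L])=r(Y[\varphi(L)])$.
\end{prop}

\begin{proof}
Write $Y=Y_-\cup B\cup Y_+$, where $B=S_g\times[-1,1]$ is a neighborhood of
$S_g=S_g\times 0$. The map $\varphi\times\mathrm{id}$ induces a diffeomorphism
$B[L]\to B[\varphi(L)]$ that equals $\varphi$ on both boundary components.
Hence, $Y[\varphi(L)]$ is obtained from $Y[L]=Y_-\cup B[L]\cup Y_+$ by two
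successive mutations along the separating surfaces $S_g\times\{\pm1\}$, each by
$\varphi$ or $\varphi^{-1}$. A mutation by $\varphi^{-1}$ is undone by a
mutation by $\varphi$, so neither step changes $r$.
\end{proof}

\subsection{The Thurston semi-norm}

Let $x$ denote the Thurston semi-norm \cite{Th}. A class $h\in H_2(M)$ has
$x(h)=0$ exactly when it is represented by a disjoint union of embedded spheres
and tori. The following theorem is all that we need from Floer theory.

\begin{thm}[Ozsv\'ath--Szab\'o, Hedden--Ni]\label{thm_norm}
Let $M$ be a closed, connected, oriented three-manifold.
\begin{enumerate}[(a)]
\item If $\hfh(M,\s)\ne0$, then $c_1(\s)$ evaluates to zero on every embedded
torus.
\item If $h\in H_2(M)$ and $x(h)>0$, then there is an $\s$ with
$\langle c_1(\s),h\rangle=x(h)$ and $\rk\hfh(M,\s)>0$.
\end{enumerate}
\end{thm}

Part (a) is the adjunction inequality \cite[Prop.~2.1 and Thm.~7.1]{OS2}. Part
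(b) is the untwisted form of the main result of \cite{OS3}; see
\cite[Thm.~2.2]{HN} and \cite[Thm.~2.3]{Ni}.

\begin{lem}\label{lem_test}
Let $M$ be a closed, connected, oriented three-manifold.
\begin{enumerate}[(a)]
\item If every nonzero class in $H_1(M)$ has nonzero intersection number with
some embedded sphere or torus, then $r(M)=0$.
\item Suppose that $M$ contains a copy of $P_3\times S^1$ whose boundary tori
are $\pi_1$-injective in $M$ and whose fiber has infinite order in $H_1(M)$.
Then $r(M)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Adding a small handle turns a sphere into a homologous torus. So if
$\hfh(M,\s)\neq0$, Theorem \ref{thm_norm}(a) shows that the Poincar\'e dual of
$c_1(\s)$ has intersection number zero with all embedded spheres and tori.
Thus, $c_1(\s)=0$.

(b) Let $t$ be the class of the fiber, and choose $h\in H_2(M)$ with
$h\cdot t\ne0$. By Theorem \ref{thm_norm}(b), it suffices to show that
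$x(h)>0$. Suppose not. Represent $h$ by a union $F$ of spheres and tori that
meets $\partial P_3\times S^1$ transversely in as few circles as possible. None
of these circles bounds a disk in $\partial P_3\times S^1$, since surgery on
$F$ along an innermost such disk would give a representative of the same kind
with fewer circles. The circles are therefore nontrivial in $\pi_1(M)$, and so
they are essential in $F$. It follows that each component of
$F\cap(P_3\times S^1)$ is an annulus, a sphere or a torus.

Some component $G$ has nonzero intersection number with the fiber. This number
is the degree of the projection $(G,\partial G)\to(P_3,\partial P_3)$, so the
image of $\pi_1(G)$ has finite index in $\pi_1(P_3)$. This is impossible,
because $\pi_1(G)$ is abelian and $\pi_1(P_3)$ is free of rank two.
\end{proof}

To verify the hypothesis in (b), we will use a standard consequence of the loop
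theorem and van Kampen's theorem: if orientable three-manifolds with
incompressible boundary are glued along boundary components, then the gluing
surfaces are $\pi_1$-injective in the result.

\section{Genus-two hyperelliptic involution}\label{sec_genus-2}

The hyperelliptic involution $\tau$ is the unique mapping class of $S_2$ that
has order two and acts by $-1$ on homology \cite[\S 7.4]{FM}. It preserves
every unoriented curve, but it can reverse one component of a multicurve
without reversing another. We show that $r$ detects this.

\begin{prop}\label{prop_genus-2}
The involution $\tau$ is not invisible.
\end{prop}

\begin{proof}
Choose disjoint disks $D_1,\dots,D_5\subset S^2$ with centers $p_1,\dots,p_5$,
and let $Q$ be the complement of their interiors. Give the knot
$K_i=p_i\times S^1\subset S^2\times S^1$ the product framing, and orient it as
$\epsilon_i$ times the $S^1$ direction, where $\epsilon_i=\pm1$. Fix
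$(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,1)$, and set
\[
Y=(S^2\times S^1)[K_1\cup K_2\cup K_3],\qquad
Z(\epsilon_4,\epsilon_5)=Y[K_4\cup K_5].
\]
Thus, $Z(\epsilon_4,\epsilon_5)$ consists of $Q\times S^1$ and two blocks,
$P_3\times S^1$ and $P_2\times S^1$.

We first place $K_4\cup K_5$ on a genus-2 surface in $Y$. Choose disjoint arcs
$\alpha$ and $\beta$ in $S^2\setminus\mathrm{int}(D_1\cup D_2\cup D_3)$, such
that $\alpha$ runs from $\partial D_1$ through $p_4$ to $\partial D_2$, while
$\beta$ starts on $\partial D_3$ and ends just after passing through $p_5$. We
may assume that the boundary circles of $P_3\times\pt$ are attached to the
circles over the three endpoints on $\partial D_1$, $\partial D_2$ and
$\partial D_3$. Then
\[
E=(P_3\times\pt)\cup(\alpha\times S^1)\cup(\beta\times S^1)
\]
is an embedded surface in $Y$. It is orientable because
$\epsilon_1=-\epsilon_2$, so it is a torus with one hole. On $E$, the curve
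$K_4$ is nonseparating and $K_5$ is parallel to the boundary. Both receive
their product framings from $E$.

Thicken $E=E\times0$ to a handlebody $E\times[0,1]\subset Y$, and identify its
boundary with $S_2$. Model $E$ on $\R^2/\Z^2$ minus a round disk about the
origin, with $K_4$ the horizontal circle at height $1/2$ and $K_5$ a round
circle about the origin. The involution $\iota(v)=-v$ carries $K_4$ to its
reverse and preserves the oriented curve $K_5$. The restriction of
$\iota\times\mathrm{id}$ to $S_2$ acts by $-1$ on homology, so it represents
$\tau$. By Proposition \ref{prop_transport}, it now suffices to show that
\[
r(Z(1,-1))=0\qquad\text{and}\qquad r(Z(-1,-1))>0.
\]

The group $H_1(Q\times S^1)$ is generated by $z=[S^1]$ and the classes
$y_i=[\partial D_i]$, with the single relation $y_1+\dots+y_5=0$. We have
$\lambda_i=\epsilon_iz$ and $\mu_i=\epsilon_iy_i$. Let $t$ and $u$ be the
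fibers of $P_3\times S^1$ and $P_2\times S^1$. In \eqref{eq_A}, the relation
$\lambda_1+\lambda_2+\lambda_3=0$ says that $z=0$, and the relation
$\lambda_4+\lambda_5=0$ follows. The other relations say that
$y_i=\epsilon_it$ for $i\le3$ and $y_i=\epsilon_iu$ for $i\ge4$. Hence,
\[
A=\langle\, t,u \mid t+(\epsilon_4+\epsilon_5)u=0\,\rangle
\]
is infinite cyclic with generator $u$.

In $Z(1,-1)$, take an arc $\gamma\subset Q$ from $\partial D_4$ to
$\partial D_5$. The annuli $\gamma\times S^1$ and $P_2\times\pt$ fit together
into a closed surface, which is a torus because $\epsilon_4=-\epsilon_5$. This
torus meets $u$ once, so it has nonzero intersection number with every nonzero
class in $A$. Every class outside $A$ has nonzero intersection number with a
gluing torus. Lemma \ref{lem_test}(a) gives $r(Z(1,-1))=0$.

In $Z(-1,-1)$, the fiber $t=2u$ has infinite order. The gluing tori are
$\pi_1$-injective, because $Q\times S^1$ and both blocks have incompressible
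boundary. Lemma \ref{lem_test}(b) gives $r(Z(-1,-1))>0$.
\end{proof}

\section{Non-central gluings}\label{sec_noncentral}

We now treat all of the remaining maps at once.

\begin{prop}\label{prop_noncentral}
Suppose that $\varphi\colon S_g\to S_g$ is not isotopic to the identity and, if
$g=2$, is not isotopic to $\tau$. Then $\varphi$ is not invisible.
\end{prop}

We will find a separating curve that $\varphi$ moves, and then embed $S_g$ so
that this curve bounds a disk while its image does not. In the next two lemmas,
a \emph{curve} is an unoriented, essential simple closed curve.

\subsection{Separating curves}

\begin{lem}\label{lem_move}
If $\varphi$ is as in Proposition \ref{prop_noncentral}, then there is a
separating curve $c$ that is not isotopic to $\varphi(c)$.
\end{lem}

\begin{proof}
Suppose that $\varphi$ fixes every separating curve up to isotopy. Write $i$
for the geometric intersection number and $T_a$ for the Dehn twist about $a$.
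Given a curve $a$, choose a separating curve $c$ with $i(a,c)>0$, and put
$c_n=T_a^n(c)$ for $n>0$. For every curve $b$, we have
\[
\bigl|\,i(c_n,b)-n\,i(a,c)\,i(a,b)\,\bigr|\le i(c,b)
\]
by \cite[Prop.~3.4]{FM}. Each $c_n$ is separating, so
$i(c_n,b)=i(c_n,\varphi(b))$. Dividing by $n$ and passing to the limit gives
$i(a,b)=i(a,\varphi(b))$. A curve is determined by its intersection numbers
with all curves $a$, so $\varphi$ fixes every curve $b$ up to isotopy.

Every primitive class in $H_1(S_g)$ is therefore an eigenvector of $\varphi_*$.
Thus, $\varphi_*=\pm1$ preserves the intersection form, and $\varphi$ preserves
orientation. It follows that $[\varphi]$ commutes with all Dehn twists, so it
is central in the mapping class group. The center is trivial for $g\ge3$ and is
generated by $\tau$ for $g=2$ \cite[\S 3.4]{FM}. This contradicts the
hypothesis.
\end{proof}

\begin{lem}\label{lem_embed}
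For each separating curve $c$, there is an embedding of $S_g$ in an integer
homology sphere $Y$ such that
\begin{enumerate}[(a)]
\item some embedded sphere $\Sigma\subset Y$ meets $S_g$ transversely and
exactly in $c$, and
\item no curve on $S_g$ is null-homotopic in $Y$ unless it is isotopic to $c$.
\end{enumerate}
\end{lem}

\begin{proof}
We first construct a homology sphere containing a $\pi_1$-injective surface of
any given genus $m\ge1$. Split $S^3$ into two handlebodies of genus $m$. In
each handlebody $V$, choose a knot $k$ that does not lie in a proper free
factor of $\pi_1(V)$. For instance, $k$ may represent $w_1^2\cdots w_m^2$ in a
free basis, since killing this word gives a closed surface group, which has no
free factor $\Z$. Every compressing disk for $\partial V$ then meets $k$. A
compressing disk for $\partial N(k)$ in $V\setminus\mathrm{int}\,N(k)$ would be
bounded by the meridian, because $k$ has infinite order in $\pi_1(V)$. It would
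thus give a sphere meeting $k$ once, which cannot happen in $S^3$. So
$V\setminus\mathrm{int}\,N(k)$ has incompressible boundary. Replace each of the
two solid tori $N(k)$ by a trefoil exterior, attaching the Seifert longitude of
the trefoil to the meridian of $k$. The result is a homology sphere made of
four pieces with incompressible boundary, so the original splitting surface is
$\pi_1$-injective in it.

Collapsing $c$ to a point turns $S_g$ into a wedge $F_1\vee F_2$ of closed
surfaces of positive genus. Embed each $F_j$ $\pi_1$-injectively in a homology
sphere $Y_j$, and form the connected sum of pairs
\[
(Y,S_g)=(Y_1,F_1)\,\#\,(Y_2,F_2).
\]
The sphere $\Sigma$ of the connected sum satisfies (a). Collapsing $\Sigma$
shows that the map $\pi_1(S_g)\to\pi_1(Y)$ factors as
\[
\pi_1(S_g)\longrightarrow\pi_1(F_1)*\pi_1(F_2)\hookrightarrow
\pi_1(Y_1)*\pi_1(Y_2)=\pi_1(Y).
\]

Let $d$ be a curve that is not isotopic to $c$, and put it in minimal position
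with $c$. If $d$ misses $c$, then it is essential in $F_1$ or $F_2$. Otherwise,
$c$ cuts $d$ into arcs, which become simple loops lying alternately in $F_1$
and $F_2$. None of these loops is null-homotopic, since it would then bound a
disk and give a bigon between $c$ and $d$. So $d$ is represented by a nonempty
reduced word in the free product. In both cases, $d$ is nontrivial in
$\pi_1(Y)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_noncentral}}

\begin{proof}
Choose $c$ by Lemma \ref{lem_move} and $S_g\subset Y$ by Lemma \ref{lem_embed}.
The surface separates, because $Y$ is a homology sphere. Let $L$ consist of
three parallel, coherently oriented copies of $c$. Each component of $L$ or
$\varphi(L)$ bounds a subsurface of $S_g$, which can be pushed off $S_g$. So
all framings and linking numbers vanish for both links. For either link, it
follows that $H_1(X)$ is free on the meridians and that each $\lambda_i$ is
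null-homologous in $X$. By \eqref{eq_A}, the group $A$ is infinite cyclic and
is generated by the fiber $t$.

For the link $L$, the halves of three parallel copies of $\Sigma$ that lie on
one side of $S_g$ give disjoint disks in $X$ bounded by $\lambda_1$,
$\lambda_2$ and $\lambda_3$. Together with $P_3\times\pt$, they form a sphere
in $Y[L]$ that meets $t$ once. This sphere and the gluing tori satisfy the
hypothesis of Lemma \ref{lem_test}(a), so $r(Y[L])=0$.

For the link $\varphi(L)$, the boundary of a compressing disk for $\partial X$
would be null-homologous in $X$, and hence would be one of the longitudes
$\lambda_i$. This would make $\varphi(c)$ null-homotopic in $Y$, contrary to
Lemma \ref{lem_embed}(b). Thus, $X$ has incompressible boundary, and the gluing
tori are $\pi_1$-injective in $Y[\varphi(L)]$. Since $t$ has infinite order,
Lemma \ref{lem_test}(b) gives $r(Y[\varphi(L)])>0$.

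By Proposition \ref{prop_transport}, $\varphi$ is not invisible.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\begin{proof}
Suppose that $\varphi$ is not isotopic to the identity. If $g=2$ and $\varphi$
is isotopic to $\tau$, apply Proposition \ref{prop_genus-2}. Otherwise, apply
Proposition \ref{prop_noncentral}. In both cases, $\varphi$ is not invisible,
so $r(M)\ne r(M_f^\varphi)$ for some manifold-surface pair $(M,f)$.
\end{proof}

\section{Implications}

The proof of Proposition \ref{prop_transport} works for any diffeomorphism
invariant in place of $r$. In each of our examples, $Y[L]$ has vanishing
Thurston semi-norm and its Floer homology is supported where $c_1(\s)=0$. On
the other hand, $Y[\varphi(L)]$ has a class of positive semi-norm, and its
Floer homology has positive rank for some $\s$ with $c_1(\s)$ of infinite
order. This has two consequences. First, Theorem \ref{thm_main} remains true if
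the sum defining $r$ is restricted to those $\s$ for which $c_1(\s)$ has
infinite order. Second, for every $\varphi$ that is not isotopic to the
identity, there is a pair $(M,f)$ such that the Thurston semi-norm vanishes
identically on exactly one of $M$ and $M_f^\varphi$.

\end{document}
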